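\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nf}{{\downarrow}}
\newcommand{\red}{\rightsquigarrow}

\title{(Deep) Induction That Computes:\\ Normalization for Truly Nested Types and GADTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data type is truly nested if it occurs inside its own type arguments. Deep induction is the proof principle that such types call for, but it has been implemented by switching off a proof assistant's positivity and termination checks. We show that both the types and the principle can be made primitive in predicative Martin-L\"of type theory, with large eliminations and judgmental computation rules. The resulting theory is strongly normalizing, consistent, and has canonicity. The theorem covers every truly nested polynomial GADT whose type variables all occur in its constructors' return types, and it admits function types under a decidable variance condition. We also show that truly nested \emph{types} are definable from ordinary inductive families if computation may hold propositionally, so they are compatible with univalence. Truly nested \emph{GADTs} are different: one with just two constructors is consistent, yet refutes univalence and has no interpretation in the standard set model.
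\end{abstract}

\section{Introduction}

A proof assistant can offer an induction rule only if the rule is consistent and the programs written with it terminate. For ordinary inductive families~\cite{dyb94} this is ensured by strict positivity and structural recursion. Bushes~\cite{bm98} fall outside that discipline:
\[\begin{array}{l}
\s{data\ Bush : Set\to Set\ where}\\
\quad\s{bnil}:\forall A.\ \s{Bush}\,A\\
\quad\s{bcons}:\forall A.\ A\to\s{Bush}\,(\s{Bush}\,A)\to\s{Bush}\,A
\end{array}\]
The type being defined occurs below itself, so it is \emph{truly nested}. Its \emph{deep induction} rule~\cite{jp20} uses the lifting of a predicate $Q$ on $A$ to a predicate on $\s{Bush}\,A$, given by
\begin{equation}\label{eq:lift}
\s{Bush}^\wedge A\,Q\,(\s{bcons}\,a\,bb)\;=\;Q\,a\times\s{Bush}^\wedge(\s{Bush}\,A)\,(\s{Bush}^\wedge A\,Q)\,bb
\end{equation}
The inner recursive call is not applied to a smaller bush, or indeed to any bush.

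Johann and Ghiorzi~\cite{jg22} extend deep induction to generalized algebraic data types (GADTs), with the goal of having proof assistants generate the rules. For truly nested types their Agda development disables the positivity and termination checkers, appealing to the functorial semantics of~\cite{jp19}. That semantics does not show that type checking terminates. For truly nested GADTs it does not apply at all, and their method stops there. A basic question therefore lies beneath their program: \emph{can a dependent type theory contain these types, with induction rules that compute, and remain sound?}

This paper answers that question. Our main result, Theorem~\ref{thm:main}, establishes strong normalization, canonicity, consistency, and decidability of conversion for Martin-L\"of type theory extended with any \emph{admissible} declaration. The theory has an eliminator for GADTs that supplies an induction hypothesis for every constructor argument, including arguments of variable type. For nested types it also has a \emph{deep recursor}, which defines maps, liftings, and deep induction, and makes~\eqref{eq:lift} hold judgmentally. Table~\ref{tab} places this result beside our other findings.

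\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Data types & Consistent and normalizing & Compatible with univalence\\
\hline\hline
Truly nested types & yes (Theorem~\ref{thm:main}) & yes (Theorem~\ref{thm:def})\\
Admissible truly nested GADTs & yes (Theorem~\ref{thm:main}) & not always (Theorem~\ref{thm:liar})\\
Arbitrary truly nested GADTs & not always (Section~\ref{sec:limits}) & not always\\
\hline
\end{tabular}
\caption{What true nesting permits}\label{tab}
\end{table}

A normalization proof usually interprets a data type as an operator on reducibility candidates, obtained as a least fixed point. For a truly nested GADT this fails, because a GADT tests its argument for equality and so is not monotone in it. Theorem~\ref{thm:liar} shows that, for operators on sets, the required solution need not exist. We instead take one fixed point over a whole set of type \emph{expressions}. An inner occurrence of $G$ in $G\,(G\,A)$ is then only a name, and equality tests inspect only names. The elements of the named type are consulted positively.

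Sections~\ref{sec:nested}--\ref{sec:theory} present the theory, and Section~\ref{sec:sn} proves the main theorem. Section~\ref{sec:def} constructs truly nested types from ordinary ones. Section~\ref{sec:limits} gives the negative results, and Section~\ref{sec:case} is a case study.

\medskip\noindent\textbf{Additional Related Work}\quad
Without dependent types, terminating recursion over truly nested types is well understood, through Mendler iteration~\cite{amu05} and sized types~\cite{abe06}. The closest result with dependent types is due to Matthes~\cite{mat09}. He obtains induction and a judgmentally computing iterator, but uses impredicativity and proof irrelevance, and his types contain non-canonical elements. Fu and Selinger~\cite{fs18,fs23} derive folds and induction rules in Agda by indexing over iterates of a type constructor. The auxiliary family in Section~\ref{sec:def} is based on their idea. Our deep recursor is a dependent relative of generalized folds~\cite{bp99}. Tassi's generator~\cite{tas19} excludes true nesting.

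We use Girard's candidates~\cite{glt89} and Martin-L\"of's predicative interpretation of universes~\cite{ml75}. Sieczkowski et al.~\cite{sssb24} also model GADTs using normal forms of types, in a non-dependent language with nontermination. Our case analysis on types comes from~\cite{hm95}, and our variance condition resembles stratification in logic programming~\cite{abw88}. We know of no earlier consistency or normalization theorem for truly nested GADTs in dependent type theory.

\section{Deep Recursion for Nested Types}\label{sec:nested}

We write $\U_0,\U_1,\ldots$ for the universes and use overlines for finite lists. Fix finitely many \emph{formers} $G,H,\ldots$, each with an arity. The \emph{type expressions} are
\[t\;::=\;\beta\;\mid\;G(\ol t)\;\mid\;t\to t\]
and $t[\ol A]$ is the result of substituting $\ol A$ for the variables $\ol\beta$. A \emph{declaration} gives each former $G$ finitely many constructors
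\begin{equation}\label{eq:con}
c:\forall\ol\beta.\ t_1\to\cdots\to t_p\to r_c\qquad\text{where }r_c=G(\ol k)
\end{equation}
It is \emph{polynomial} if no $t_j$ contains an arrow. It is \emph{nested} if it is polynomial and every $r_c$ is $G(\ol\beta)$. Lists, rose trees, perfect trees, and bushes all have nested declarations. Mutual recursion and true nesting are unrestricted.

Equation~\eqref{eq:lift} turns a function on $A$ into a function on $\s{Bush}\,A$, and feeds the result back to itself. The deep recursor captures this pattern. A \emph{motive} $\MM$ for a nested declaration consists of
\[\begin{array}{rcl}
R&:&\U_0\to\U_\ell\\
R_G&:&\Pi\ol A.\ \ol{R\,A}\to R\,(G(\ol A))\\
S&:&\Pi A.\ R\,A\to A\to\U_\ell\\
m_c&:&\Pi\ol A\,\ol\rho\,\ol x.\ S\,t_1[\ol A]\,\rho_{t_1}\,x_1\to\cdots\to S\,t_p[\ol A]\,\rho_{t_p}\,x_p\to S\,(G(\ol A))\,(R_G\,\ol A\,\ol\rho)\,(c(\ol A,\ol x))
\end{array}\]
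with one $R_G$ for each former and one $m_c$ for each constructor. Here $\rho_i:R\,A_i$, and we put $\rho_{\beta_i}=\rho_i$ and $\rho_{H(\ol u)}=R_H\,\ol{u[\ol A]}\,\ol{\rho_u}$. Given $q_i:\Pi a{:}A_i.\,S\,A_i\,\rho_i\,a$ and $x:G(\ol A)$, the deep recursor has the type and reduction rule
\begin{align}
\s{rec}_G(\MM,\ol A,\ol\rho,\ol q,x)\ &:\ S\,(G(\ol A))\,(R_G\,\ol A\,\ol\rho)\,x\notag\\
\s{rec}_G(\MM,\ol A,\ol\rho,\ol q,c(\ol B,\ol x))\ &\red\ m_c\,\ol A\,\ol\rho\,\ol x\,(q_{t_1}\,x_1)\cdots(q_{t_p}\,x_p)\label{eq:rec}
\end{align}
where
\[q_{\beta_i}=q_i\qquad\qquad q_{H(\ol u)}=\lambda z.\ \s{rec}_H(\MM,\ol{u[\ol A]},\ol{\rho_u},\ol{q_u},z)\]
The apparatus of deep induction consists of instances of this one operator.

\begin{itemize}
\item \emph{Maps.} Take $R\,A=\U_0$, $R_G\,\ol A\,\ol B=G(\ol B)$, and $S\,A\,B\,x=B$. Let $m_c$ apply $c$ to the recursive results.

\item \emph{Liftings.} Take $R\,A=1$, with every $R_G$ constant, and $S\,A\,\rho\,x=\U_\ell$. Let $m_c$ form the product of the recursive results. The $q_i$ are now predicates $Q_i$, and $\s{rec}_G$ is the lifting $G^\wedge\ol A\,\ol Q$. Equation~\eqref{eq:lift} holds by reduction.

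\item \emph{Liftings of true predicates are true.} Take $R\,A=A\to\U_\ell$, $R_G=G^\wedge$, and $S\,A\,Q\,x=Q\,x$. Let $m_c$ form a tuple.

\item \emph{Deep induction.} Suppose given predicates $P_G:\Pi\ol A.\ \ol{(A\to\U_\ell)}\to G(\ol A)\to\U_\ell$. Put $P_{\beta_i}=Q_i$ and $P_{H(\ol u)}=P_H\,\ol{u[\ol A]}\,\ol{P_u}$. The rule assumes, for each $c$,
\[\Pi\ol A\,\ol Q\,\ol x.\ P_{t_1}x_1\to\cdots\to P_{t_p}x_p\to P_G\,\ol A\,\ol Q\,(c(\ol A,\ol x))\]
and concludes $G^\wedge\ol A\,\ol Q\,x\to P_G\,\ol A\,\ol Q\,x$. To derive it, let $R\,A$ be the type of pairs $(Q,Q')$ of predicates on $A$, and take
\[R_G\,\ol A\,\ol{(Q,Q')}=(G^\wedge\ol A\,\ol Q,\ P_G\,\ol A\,\ol{Q'})\qquad S\,A\,(Q,Q')\,x=Q\,x\to Q'\,x\]
The method $m_c$ applies its $j$th recursive result to the $j$th component of the lifting, and then uses the assumption for $c$. Start from $\rho_i=(Q_i,Q_i)$ and identity functions $q_i$.
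\end{itemize}

Choosing $P_H=H^\wedge$ for the auxiliary formers gives the rules for rose trees, perfect trees, and bushes displayed in~\cite{jg22}.

\section{(Truly Nested) GADTs}\label{sec:gadts}

In a GADT the indices $\ol k$ in~\eqref{eq:con} need not be variables. For example, the following expression language has pairing and a monadic join:
\begin{equation}\label{eq:exp}
\begin{array}{l}
\s{const}:\forall\beta.\ \beta\to\s{Exp}(\beta)\\
\s{pair}:\forall\beta\gamma.\ \s{Exp}(\beta)\to\s{Exp}(\gamma)\to\s{Exp}(\beta\times\gamma)\\
\s{join}:\forall\beta.\ \s{Exp}(\s{Exp}(\beta))\to\s{Exp}(\beta)
\end{array}
\end{equation}
We allow indices to repeat variables and to contain arrows and any formers, even $G$ itself.

Some restriction is needed when constructors take functions as arguments. Assign each former a \emph{level} in $\mathbb N$, and mark some of its argument positions as \emph{mixed}. An occurrence in a type expression is \emph{exposed} if it lies within a mixed argument of a former or within the domain of an arrow. A declaration is \emph{admissible} if levels and marks can be chosen so that every constructor~\eqref{eq:con} satisfies the following conditions.

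\begin{enumerate}
\item[(A1)] Every variable in $\ol\beta$ occurs in $\ol k$.
\item[(A2)] The formers in each $t_j$ have level at most that of $G$, and those with an exposed occurrence have smaller level.
\item[(A3)] A variable with an exposed occurrence in some $t_j$ occurs in $k_i$ for some mixed position $i$ of $G$.
\end{enumerate}

Admissibility is decidable, since only the relative order of levels matters. Condition (A1) concerns size: it prevents a constructor from hiding a type, so that $G(\ol A)$ can live in $\U_0$ and be passed to $G$ again.

\emph{Every polynomial declaration satisfying \textup{(A1)} is admissible}, however it is nested. Simply use one level and no marks. This covers $\s{Bush}$, $\s{Exp}$, and the types $\s{Equal}$ and $\s{Seq}$ of~\cite{jg22}.Arrows are permitted too. Suppose the recursive occurrences of $G$ are not nested in one another, do not appear to the left of an arrow, and appear only below previously declared nested types. Then, given (A1), we can put $G$ on a new level with all of its positions mixed. A single declaration may also combine both features, with true nesting in some positions and contravariance in others.

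\section{(Deep) Induction for GADTs}\label{sec:theory}

We now define the theory $\TT_D$ for an admissible declaration $D$. We assume that $D$ includes the empty type $0$, the unit type $1$ with element $\s{tt}$, and $\s{Nat}$.

The base theory has dependent functions $\Pi x{:}A.B$ with abstractions $\lambda x{:}A.t$, dependent pairs $\Sigma x{:}A.B$ with projections, and identity types $\s{Id}(A,a,b)$ with $\s{refl}(a)$ and $\s J$. Each universe $\U_\ell$ is closed under these, $\U_\ell:\U_{\ell+1}$, and $A:\U_\ell$ implies $A:\U_{\ell+1}$. The reduction rules are the usual ones for application, projections, and $\s J$; there are no $\eta$-rules. Reduction $\red$ applies anywhere in a term, and the conversion rule uses the equivalence $\equiv$ it generates. We often omit annotations on $\lambda$.

We add the following symbols, always fully applied.

\paragraph{Formers and constructors.} If $\ol A:\U_0$ then $G(\ol A):\U_0$. If $\ol B:\U_0$ and $x_j:t_j[\ol B]$ then $c(\ol B,\ol x):r_c[\ol B]$.

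\paragraph{Case analysis on types.} Given $M:\U_0\to\U_\ell$, a default $d:\Pi A.\,M\,A$, and $h_G:\Pi\ol A.\,M\,(G(\ol A))$ for each $G$, we have $\s{tcase}(M,d,\ol h,A):M\,A$. It reduces to $h_G\,\ol A$ if $A$ is $G(\ol A)$, and to $d\,A$ if $A$ is a $\Pi$-, $\Sigma$-, or $\s{Id}$-type. This makes the formers provably injective and disjoint, as pattern matching on GADTs expects. It is optional: Theorem~\ref{thm:main} implies normalization and consistency for every subtheory.

\paragraph{Induction.} Let $P:\Pi A{:}\U_0.\,A\to\U_\ell$. Use $\s{tcase}$ to define $P^\circ(A,x)$, which reduces to $P\,A\,x$ if $A$ is $G(\ol A)$ and to $1$ in the default case. For a type expression $t$, instantiated at $\ol B$, put
\[P^\circ_{s\to t}(x)=\Pi y{:}s[\ol B].\,P^\circ_t(x\,y)\qquad\qquad P^\circ_t(x)=P^\circ(t[\ol B],x)\ \text{ if $t$ is not an arrow}\]
Given methods
\[m_c:\Pi\ol B\,\ol x.\ P^\circ_{t_1}(x_1)\to\cdots\to P^\circ_{t_p}(x_p)\to P\,r_c[\ol B]\,(c(\ol B,\ol x))\]
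for all constructors, and $A:\U_0$ and $x:A$, we have $\s{ind}(P,\ol m,A,x):P^\circ(A,x)$. This term reduces to $\s{tt}$ if $A$ is a $\Pi$-, $\Sigma$-, or $\s{Id}$-type, and
\begin{equation}\label{eq:ind}
\s{ind}(P,\ol m,G(\ol A),c(\ol B,\ol x))\ \red\ m_c\,\ol B\,\ol x\ \s{ind}_{t_1}(x_1)\cdots\s{ind}_{t_p}(x_p)
\end{equation}
Here $\s{ind}_{s\to t}(x)=\lambda y{:}s[\ol B].\,\s{ind}_t(x\,y)$, and otherwise $\s{ind}_t(x)=\s{ind}(P,\ol m,t[\ol B],x)$.

There is an induction hypothesis even when $t_j$ is a variable. So induction on $\s{Exp}(\s{Exp}(A))$ continues from the outer expression into the inner ones. Ignoring these hypotheses, and assembling $P$ by $\s{tcase}$, gives the \emph{ordinary eliminator} of each former with its judgmental computation rule. This is the eliminator of an inductive family indexed by $\U_0$, in which nested occurrences are mere indices.

\paragraph{Deep recursion.} For every set of formers whose constructors make up a nested declaration by themselves, we add the symbols $\s{rec}_G$ of Section~\ref{sec:nested}.

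\medskip
The reduction rules are left-linear and do not overlap, so reduction is confluent~\cite{kor93}. In particular, convertible types cannot be headed by different formers, and formers and $\Pi$ and $\Sigma$ are injective up to $\equiv$. The usual proof of subject reduction, by inversion and substitution, therefore applies. For~\eqref{eq:ind}, inversion gives $r_c[\ol B]\equiv G(\ol A)$, and for~\eqref{eq:rec} it gives $\ol B\equiv\ol A$. In each case the two sides then have convertible types. The other new rules are immediate.

\section{The General Framework}\label{sec:sn}

We now prove that $\TT_D$ normalizes. Terms in this section may be open and untyped. Let $\SN$ be the set of strongly normalizing terms, and write $t\nf$ for the normal form of $t$, if it has one.

\subsection{Candidates}

A term is \emph{canonical} if it is an abstraction, a pair, $\s{refl}(a)$, $c(\ol B,\ol x)$, a universe, or a $\Pi$-, $\Sigma$-, $\s{Id}$-, or $G$-type. A \emph{candidate} is a set $C\subseteq\SN$ that is closed under reduction and contains every non-canonical term whose one-step reducts all lie in $C$. Candidates contain all variables. For any set $V$ of terms,
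\[V^*=\{t\in\SN\mid\text{every canonical term to which $t$ reduces, in zero or more steps, is in }V\}\]
is a candidate.

\begin{lemma}\label{lem:exp}
Let $C$ be a candidate and $e$ a non-canonical term whose immediate subterms are in $\SN$. Suppose that, whenever reducing inside those subterms turns $e$ into a redex, the contractum lies in $C$. Then $e\in C$.
\end{lemma}
\begin{proof}
Induct on the sum of the maximal reduction lengths of the subterms. Each one-step reduct of $e$ is either a contractum or satisfies the same hypotheses with a smaller sum.
\end{proof}

In particular, $(\lambda z{:}A.b)\,a\in C$ whenever $A,b,a\in\SN$ and $b[a/z]\in C$.

\subsection{Interpreting Types}

A \emph{data type} is a normal term $G(\ol A)$, and its \emph{parts} are the $A_i$. An \emph{arrow} $K\to T$ is a normal term $\Pi y{:}K.T$ with $y$ not free in $T$, and its parts are $K$ and $T$. The \emph{components} of a data type $A$ are the normal terms $t_j[\ol B]$ for which $c$ is a constructor as in~\eqref{eq:con} and $r_c[\ol B]=A$. By (A1), each such $B_i$ is an iterated part of $A$.

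We build a growing set $\GG$ of normal terms, with a candidate $\sem A$ for each $A\in\GG$. Once assigned, a candidate never changes. For any term with $A\nf\in\GG$ we write $\sem A$ for $\sem{A\nf}$, so the interpretation respects $\equiv$. The set $\GG$ starts out empty and grows by two kinds of step.

\paragraph{A single step} adds one new normal term of one of these forms.
\begin{itemize}
\item A non-canonical term, interpreted by $\SN$.
\item $\s{Id}(A,a,b)$, interpreted by $\{\s{refl}(u)\mid u\equiv a\equiv b\}^*$.
\item $\Pi x{:}A.B$ or $\Sigma x{:}A.B$, provided that $A\in\GG$ and that $B[a/x]$ has a normal form in $\GG$ for all $a\in\sem A$. We put
\begin{align}
\sem{\Pi x{:}A.B}&=\{f\mid f\,a\in\sem{B[a/x]}\text{ for all }a\in\sem A\}\label{eq:pi}\\
\sem{\Sigma x{:}A.B}&=\{p\mid\s{fst}\,p\in\sem A\text{ and }\s{snd}\,p\in\sem{B[\s{fst}\,p/x]}\}\notag
\end{align}
These are candidates by the standard argument~\cite{glt89}, since reducing $a$ or $p$ does not change the interpretation of $B$.
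\end{itemize}

\paragraph{A block step} adds a set $X$ of new data types and arrows all at once. We require that
\begin{enumerate}
\item[(B1)] all parts and components of members of $X$ lie in $\GG\cup X$, and
\item[(B2)] the domain of every arrow in $X$ lies in $\GG$.
\end{enumerate}
Let $Z$ assign a set of terms to each data type in $X$. Extend $Z$ to $\GG\cup X$ by $Z(A)=\sem A$ on $\GG$ and, recursively on the arrows in $X$, by
\[Z(K\to T)=\{f\mid f\,k\in Z(T)\text{ for all }k\in\sem K\}\]
For a data type $A\in X$ define
\[\Phi(Z)(A)=\{\,c(\ol B,\ol x)\mid\ol B\in\SN,\ \ r_c[\ol B\nf]=A,\ \ x_j\in Z(t_j[\ol B\nf])\text{ for all }j\,\}^*\]
The equation $r_c[\ol B\nf]=A$ is syntactic, so it does not depend on $Z$. By (B2), neither do the domains of arrows. Hence $\Phi$ is monotone.

Put $Z_{<\alpha}=\bigcup_{\gamma<\alpha}Z_\gamma$ on data types and $Z_\alpha=\Phi(Z_{<\alpha})$. This increasing transfinite sequence stabilizes at a fixed point, which we take as the interpretation of $X$. Data types receive sets of the form $V^*$, and so candidates. Arrows satisfy~\eqref{eq:pi}, and so receive candidates by induction on their size.

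We also record ranks. Choose an ordinal $\theta$ above all ranks used in earlier steps. For a data type $A\in X$, the \emph{rank} of $t\in\sem A$ is $\theta+\alpha$ for the least $\alpha$ with $t\in Z_\alpha(A)$. Reduction does not increase ranks, because each $Z_\alpha(A)$ is a candidate.

\paragraph{Universes.} Perform steps, transfinitely and in any order, until no step can add anything. This must happen, since there are only countably many terms. Call the result $\GG_0$. Having obtained $\GG_\ell$, add $\U_\ell$ with the candidate
\[\sem{\U_\ell}=\{A\in\SN\mid A\nf\in\GG_\ell\}\]
and again perform steps until none adds anything, obtaining $\GG_{\ell+1}$. Each $\GG_\ell$ is closed under taking parts and components. Call a term \emph{good} if it has a normal form in some $\GG_\ell$.

For a good $A$, define $\sem A_{<\alpha}\subseteq\sem A$ by recursion on $A\nf$. For a data type, it consists of the elements of rank less than $\alpha$. For an arrow $K\to T$, it consists of those $f$ such that $f\,k\in\sem T_{<\alpha}$ for all $k\in\sem K$. In all other cases it is $\sem A$.

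\begin{lemma}\label{lem:rank}
Let $A$ be a good data type. If $c(\ol B,\ol x)\in\sem A$ has rank at most $\alpha$, then $r_c[\ol B]\equiv A$ and $x_j\in\sem{t_j[\ol B]}_{<\alpha}$ for every $j$.
\end{lemma}
\begin{proof}
Let the rank be $\theta+\gamma$, in the notation of the step that added $A$. Then $r_c[\ol B\nf]=A$ and $x_j\in Z_{<\gamma}(t_j[\ol B\nf])$. Induction on the size of $T\in\GG\cup X$ gives $Z_{<\gamma}(T)\subseteq\sem T_{<\theta+\gamma}$. Indeed, for data types in $X$ this is the definition of rank, and for earlier data types all ranks are below $\theta$. For arrows we use the induction hypothesis on the codomain, and the remaining cases are trivial.
\end{proof}

\subsection{Every Instance of a Former Is Good}

The next lemma is where admissibility is used.

\begin{lemma}\label{lem:closed}
If $\ol A\in\GG_0$ then $G(\ol A)\in\GG_0$.
\end{lemma}
\begin{proof}
Induct on the level $n$ of $G$. Let $Y$ be the least set that contains $\GG_0$ and also contains
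\begin{itemize}
\item $H(\ol C)$, whenever $H$ has level at most $n$, its mixed arguments are in $\GG_0$, and its other arguments are in $Y$;
\item $K\to T$, whenever $K\in\GG_0$ and $T\in Y$.
\end{itemize}
We show that $X=Y\setminus\GG_0$ could be added to $\GG_0$ by a block step. Condition (B2) is clear, and $Y$ is closed under parts, so it remains to consider components.

Let $H(\ol C)\in X$ be $r_c[\ol B]$. Each $B_i$ is an iterated part of $H(\ol C)$, and so is in $Y$. Consider a subexpression $e$ of some $t_j$ that is a mixed argument or the domain of an arrow. If $\beta_i$ occurs in $e$, then by (A3) $B_i$ is a mixed argument of $H(\ol C)$ or an iterated part of one. Thus $B_i\in\GG_0$. By (A2), all formers in $e$ have level less than $n$. Now $\GG_0$ is closed under those formers by the induction hypothesis, and under arrows by single steps. Hence $e[\ol B]\in\GG_0$. The other formers in $t_j$ have level at most $n$, so $t_j[\ol B]\in Y$.

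Since no step enlarges $\GG_0$, the set $X$ is empty. As $G(\ol A)\in Y$, we are done.
\end{proof}

\subsection{The Eliminators Are Reducible}

An argument of a symbol is \emph{reducible} if the type required of it by the typing rule is good and the argument lies in the interpretation of that type. A list of reducible arguments stays reducible when its members are reduced. So, by Lemma~\ref{lem:exp}, to show that an eliminator sends reducible arguments to a reducible result, we need only consider the case in which it forms a redex, and examine the contractum.

For $\s J$, membership of $\s{refl}(u)$ in $\sem{\s{Id}(A,a,b)}$ gives $u\equiv a\equiv b$. The method's type is then convertible with the result type. For $\s{tcase}$ the contractum is $d\,A$ or $h_G\,\ol A$. In the second case $G(\ol A)\in\sem{\U_0}$, and so each $A_i\in\sem{\U_0}$. Both contracta are therefore reducible by~\eqref{eq:pi}.

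The result types of these two eliminators, and of $\s{rec}_G$, are good. This is because they arise by applying a reducible family of types to reducible arguments. The type $P^\circ(A,x)$ is good for the same reason, given the case of $\s{tcase}$.

\begin{lemma}\label{lem:ind}
For reducible arguments, $\s{ind}(P,\ol m,A,x)\in\sem{P^\circ(A,x)}$.
\end{lemma}
\begin{proof}
If $A\nf$ is not a data type, then the only possible contractum is $\s{tt}$. In that case $P^\circ(A,x)\equiv1$, and $\s{tt}\in\sem1$.

Otherwise we induct on an upper bound $\alpha$ for the rank of $x$, simultaneously for all reducible arguments. Consider a redex~\eqref{eq:ind}. By Lemma~\ref{lem:rank}, $r_c[\ol B]\equiv A$ and $x_j\in\sem{t_j[\ol B]}_{<\alpha}$. The $B_i$ are in $\SN$, and their normal forms are iterated parts of $A\nf\in\GG_0$. So $B_i\in\sem{\U_0}$.

We claim that $\s{ind}_t(w)\in\sem{P^\circ_t(w)}$ for all type expressions $t$ and all $w\in\sem{t[\ol B]}_{<\alpha}$. If $t$ is not an arrow, then $t[\ol B]\nf$ either is not a data type or is one in which $w$ has rank below $\alpha$. Both cases are already known. If $t=s\to t'$ and $k\in\sem{s[\ol B]}$, then $w\,k\in\sem{t'[\ol B]}_{<\alpha}$. The claim follows by induction on $t$ and Lemma~\ref{lem:exp}; taking $k$ to be a variable shows that the body of the abstraction is in $\SN$.

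Thus $m_c$ receives reducible arguments. The contractum lies in $\sem{P\,r_c[\ol B]\,(c(\ol B,\ol x))}$, which is $\sem{P^\circ(A,x)}$.
\end{proof}

The deep recursor needs more care, because it passes itself as an argument before it is known to be reducible. We therefore ask less of its function arguments. Given reducible $S$, $A$, and $\rho$, call $q$ \emph{$\alpha$-reducible at $(A,\rho)$} if
\[q\in\SN\qquad\text{and}\qquad q\,a\in\sem{S\,A\,\rho\,a}\ \text{ for all }a\in\sem A_{<\alpha}\]
This property is preserved by reduction, and implies $\gamma$-reducibility for $\gamma\le\alpha$.

\begin{lemma}\label{lem:rec}
Let $\MM,\ol A,\ol\rho$ be reducible, let each $q_i$ be $\alpha$-reducible at $(A_i,\rho_i)$, and let $x\in\sem{G(\ol A)}$ have rank at most $\alpha$. Then
\[\s{rec}_G(\MM,\ol A,\ol\rho,\ol q,x)\in\sem{S\,(G(\ol A))\,(R_G\,\ol A\,\ol\rho)\,x}\]
In particular, $\s{rec}_G$ sends reducible arguments to reducible results.
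\end{lemma}
\begin{proof}
Induct on $\alpha$, simultaneously for all formers and arguments. For each arrow-free $t$ over the formers concerned, $t[\ol A]$ is reducible by Lemma~\ref{lem:closed}, and hence so is $\rho_t$. We first show, by induction on $t$, that $q_t$ is $\alpha$-reducible at $(t[\ol A],\rho_t)$.

For variables this is assumed. Let $t=H(\ol u)$, so that $q_t=\lambda z.\,\s{rec}_H(\MM,\ol{u[\ol A]},\ol{\rho_u},\ol{q_u},z)$. All arguments of $\s{rec}_H$ here are in $\SN$. The last is a variable, so this occurrence of $\s{rec}_H$ never becomes a redex. Hence $q_t\in\SN$.

Now let $a\in\sem{t[\ol A]}_{<\alpha}$. Since $t[\ol A]\nf$ is a data type, $a$ has some rank $\gamma<\alpha$. The terms $\ol{q_u}$ are $\alpha$-reducible, and hence $\gamma$-reducible. The outer induction hypothesis, at $\gamma$, gives
\[\s{rec}_H(\MM,\ol{u[\ol A]},\ol{\rho_u},\ol{q_u},a)\in\sem{S\,t[\ol A]\,\rho_t\,a}\]
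By Lemma~\ref{lem:exp}, $q_t\,a$ lies in the same candidate, as required.

The hypotheses of the lemma are preserved by reduction of the arguments, so it now suffices to consider a redex~\eqref{eq:rec}. By Lemma~\ref{lem:rank}, $\ol B\equiv\ol A$ and $x_j\in\sem{t_j[\ol A]}_{<\alpha}$. So each $q_{t_j}\,x_j$ is reducible. Applying $m_c$ gives an element of the required candidate, because $c(\ol A,\ol x)\equiv c(\ol B,\ol x)$.
\end{proof}

\subsection{Normalization}

A substitution $\sigma$ is \emph{reducible} for a context $\Gamma$ if, for each $x:A$ in $\Gamma$, the term $A\sigma$ is good and $x\sigma\in\sem{A\sigma}$.

\begin{lemma}\label{lem:fund}
If $\Gamma\vdash t:A$ and $\sigma$ is reducible for $\Gamma$, then $A\sigma$ is good and $t\sigma\in\sem{A\sigma}$.
\end{lemma}
\begin{proof}
Induct on the derivation. Variables and conversion are immediate. The universe rules hold because $\U_\ell\in\GG_{\ell+1}$ and $\GG_\ell\subseteq\GG_{\ell+1}$.

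For $\Pi$-formation in $\U_\ell$, the induction hypothesis gives $A\sigma\in\sem{\U_\ell}$ and $B\sigma[a/x]\in\sem{\U_\ell}$ for all $a\in\sem{A\sigma}$. Taking $a$ to be a variable shows that $(\Pi x{:}A.B)\sigma\in\SN$. Its normal form qualifies for a single step over $\GG_\ell$, and so belongs to $\GG_\ell$. Formation of $\Sigma$ and $\s{Id}$ is treated in the same way. Abstraction, application, pairing, projection, and $\s{refl}$ follow from the interpretations of these types and Lemma~\ref{lem:exp}.

Formation of $G(\ol A)$ is Lemma~\ref{lem:closed}. For a constructor with reducible arguments, the same lemma makes $r_c[\ol B]$ good. Every reduct of $c(\ol B,\ol x)$ is again $c$ applied to reducible arguments, with convertible type arguments. So $c(\ol B,\ol x)\in\sem{r_c[\ol B]}$ by the fixed point equation for $\Phi$. The eliminators were treated above.
\end{proof}

By induction on a well-formed context, the identity substitution is reducible for it. Hence every well-typed term is in $\SN$.

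Next, suppose that some closed, normal, well-typed term is not canonical, and choose a smallest one. It is an application, a projection, or an eliminator, and the arguments it inspects are canonical by minimality. By inversion and confluence, a canonical term of $\Pi$-, $\Sigma$-, or $\s{Id}$-type is an abstraction, a pair, or $\s{refl}$, respectively. One of type $G(\ol A)$ is built by a constructor of $G$. One of type $\U_0$ is a $\Pi$-, $\Sigma$-, $\s{Id}$-, or $G$-type. In every case a reduction rule applies, which is a contradiction. Together with confluence and subject reduction, this proves our main result.

\begin{theorem}\label{thm:main}
Let $D$ be an admissible declaration. In $\TT_D$:
\begin{enumerate}
\item every well-typed term is strongly normalizing, and conversion of well-typed terms is decidable;
\item every closed term of type $G(\ol A)$ reduces to a term built by a constructor of $G$, and every closed term of type $\s{Nat}$ reduces to a numeral;
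\item there is no closed term of type $0$.
\end{enumerate}
\end{theorem}

\section{Truly Nested Types Are Definable}\label{sec:def}

Injectivity of formers conflicts with univalence: $0\times0$ and $0\times1$ are equivalent, but $0$ and $1$ are not. Nested types and their deep recursors do not need injectivity, however. We now construct them in intensional Martin-L\"of type theory with function extensionality and ordinary strictly positive inductive families. Call this theory $\s{MLTT}$. We assume neither univalence nor uniqueness of identity proofs. In this section $=$ is the identity type, and we use standard facts about equivalences from~\cite{hott}.

Fix a nested declaration. For a finite $I$, let $\s{Tm}(I)$ be the inductive type of arrow-free type expressions with variables in $I$. It has decidable equality, so transports along equations between its elements are unique, and we suppress them. Call an expression \emph{literal} if it is written out in full, as the $t_j$ of the declaration are. Substitution into a literal expression computes judgmentally.

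\paragraph{The types.} For $X:I\to\U_0$, define an ordinary inductive family $T_X:\s{Tm}(I)\to\U_0$ by
\[\s{leaf}_i:X_i\to T_X(\beta_i)\qquad\quad\s{node}_c:\Pi\ol u.\ T_X(t_1[\ol u])\to\cdots\to T_X(t_p[\ol u])\to T_X(G(\ol u))\]
By case analysis, $\s{leaf}_i$ is an equivalence, and the $\s{node}_c$ jointly give an equivalence from $\sum_c\prod_jT_X(t_j[\ol u])$ to $T_X(G(\ol u))$. We define
\[G(X):=T_X(G(\ol\beta))\]
Each $s:\s{Tm}(I)$ now denotes a type $s[X]$, by recursion on $s$.

\paragraph{Grafting.} Given expressions $\ol u$ and maps $f_i:Y_i\to T_X(u_i)$, define $f^*:T_Y(s)\to T_X(s[\ol u])$ by applying $f_i$ at the leaves and keeping the nodes. Induction on the argument gives $g^*\circ f^*=(g^*\circ f)^*$.

If every $f_i$ is an equivalence, then so is $f^*$, at every $s$. To see this, we show that the fibre over $z$ is contractible, by strong induction on the number of nodes in $z$. If $s$ is a variable, then $f^*$ is $f_i$ up to the equivalence $\s{leaf}_i$. Otherwise $z$ is $\s{node}_c\,\ol z$, and its fibre is equivalent to the product of the fibres over the smaller $z_j$.

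We thus obtain equivalences $\varphi_{X,s}:s[X]\to T_X(s)$ by recursion on $s$:
\[\varphi_{X,\beta_i}:=\s{leaf}_i\qquad\qquad\varphi_{X,G(\ol u)}:=(\ol{\varphi_{X,u}})^*\]

\paragraph{The constructors.} Put $c(X,\ol x):=\s{node}_c\,(\varphi_{X,t_1}x_1)\cdots(\varphi_{X,t_p}x_p)$. For literal $t$ and $Y=\ol{u[X]}$ we have
\[(\ol{\varphi_{X,u}})^*\circ\varphi_{Y,t}=\varphi_{X,t[\ol u]}\]
For a variable this holds by definition. For $t=H(\ol v)$ it follows from the composition law for grafting and the same equation for $\ol v$. Consequently
\begin{equation}\label{eq:hom}
\varphi_{X,G(\ol u)}(c(Y,\ol x))=\s{node}_c\,(\varphi_{X,t_1[\ol u]}x_1)\cdots(\varphi_{X,t_p[\ol u]}x_p)
\end{equation}
Define $\psi:T_X(s)\to s[X]$ by removing $\s{leaf}$ and replacing each $\s{node}_c$ with $c$. By~\eqref{eq:hom} and induction, $\varphi\circ\psi$ is the identity. So $\psi$ is an equivalence.

\paragraph{The recursor.} Fix $\MM$, $X$, $\ol\rho$, and $\ol q$, and define $\rho_s:R\,s[X]$ by recursion on $s$. We claim that there are functions $e_s:\Pi x{:}s[X].\,S\,s[X]\,\rho_s\,x$ satisfying
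\begin{equation}\label{eq:e}
e_{\beta_i}\,x=q_i\,x\qquad\quad e_{G(\ol u)}(c(\ol{u[X]},\ol x))=m_c\,\ol{u[X]}\,\ol{\rho_u}\,\ol x\,(e_{t_1[\ol u]}x_1)\cdots(e_{t_p[\ol u]}x_p)
\end{equation}
and that any two such families are pointwise equal.

Recursion on $y:T_X(s)$, using $q_i$ at leaves and $m_c$ at nodes, gives $d_s\,y:S\,s[X]\,\rho_s\,(\psi\,y)$. Since $\psi$ is an equivalence, there is an $e_s$ with $e_s(\psi\,y)=d_s\,y$. To check~\eqref{eq:e} we may assume that each argument has the form $\psi\,y$, and the equations then follow from those for $d$. Uniqueness follows by induction on $y$.

Define $\s{rec}_G(\MM,X,\ol\rho,\ol q,-):=e_{G(\ol\beta)}$. To get~\eqref{eq:rec} from~\eqref{eq:e}, we must show that $e_t=q_t$ for literal $t$. Induct on $t$. The variable case is part of~\eqref{eq:e}, so let $t=H(\ol v)$. Let $e'$ be the family obtained from the data $X'=\ol{v[X]}$, $\ol{\rho'}=\ol{\rho_v}$, and $\ol{q'}=\ol{e_v}$. Define paths
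\[\kappa_s:(s[\ol v][X],\ \rho_{s[\ol v]})=(s[X'],\ \rho'_s)\qquad\text{in }\Sigma A{:}\U_0.\,R\,A\]
by reflexivity at variables, and by applying the operation $(G,R_G)$ to the paths $\ol{\kappa_u}$ at $G(\ol u)$.

The functions $e_{s[\ol v]}$, transported along $\kappa_s$, satisfy~\eqref{eq:e} for the primed data. Indeed, $\kappa_{G(\ol u)}$ and all the $\kappa_{t_j[\ol u]}$ are built by applying fixed operations to $\ol{\kappa_u}$. We can therefore generalize the endpoints of $\ol{\kappa_u}$ and use path induction, after which all these transports are identities. By uniqueness, the transported family equals $e'$. At $s=H(\ol\beta)$ the path $\kappa_s$ computes to reflexivity, so
\[e_{H(\ol v)}=e'_{H(\ol\beta)}=\s{rec}_H(\MM,\ol{v[X]},\ol{\rho_v},\ol{e_v},-)\]
By the induction hypothesis for $\ol v$, this is $q_t$.

\paragraph{Uniqueness.} Let $(G,c)$ and $(G',c')$ both have deep recursors satisfying~\eqref{eq:rec} propositionally. As for maps in Section~\ref{sec:nested}, these turn functions $f_i:A_i\to B_i$ and $g_i:B_i\to A_i$ into functions $h\,\ol f:G(\ol A)\to G'(\ol B)$ and $h'\,\ol g:G'(\ol B)\to G(\ol A)$ that exchange $c$ and $c'$. Now use the deep recursor with
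\[R\,A=\Sigma B.\,(A\to B)\times(B\to A)\qquad\qquad S\,A\,(B,f,g)\,x=(g\,(f\,x)=x)\]
and with $R_G$ given by $(G',h,h')$. The methods follow from the computation rules for $h$ and $h'$. Starting from identity functions, we find that $h'\,\ol{\s{id}}$ is left inverse to $h\,\ol{\s{id}}$. By symmetry it is also right inverse. We have proved:

\begin{theorem}\label{thm:def}
For every nested declaration, the formers, constructors, and deep recursors are definable in $\s{MLTT}$, with~\eqref{eq:rec} holding propositionally. They determine the types up to equivalence. In particular, truly nested types with deep induction are available in univalent foundations.
\end{theorem}

\section{Truly Nested GADTs Need Not Be Definable}\label{sec:limits}

Theorem~\ref{thm:def} has no analogue for GADTs. Consider the admissible declaration
\[\s{base}:\s{Liar}(0)\qquad\qquad\s{step}:\s{Liar}(\s{Liar}(1))\to\s{Liar}(1)\]
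It adapts the folklore observation that a type cannot safely be defined to mean ``I am equal to the empty type.'' Here no equality type is mentioned, and true nesting does all the work.

Suppose that $z:\s{Liar}(1)$. Use the ordinary eliminator to show that $A$ is empty whenever $\s{Liar}(A)$ is inhabited. The case of $\s{base}$ is trivial. In the case of $\s{step}$, the induction hypothesis says that $\s{Liar}(1)$ is empty, which contradicts $z$. Applying the result to $z$ shows that $1$ is empty. Hence there is no such $z$.

Now assume that every empty type is equal to $0$. Then $\s{Liar}(1)=0$, so $\s{base}$ gives an element of $\s{Liar}(\s{Liar}(1))$. Applying $\s{step}$ gives an element of $\s{Liar}(1)$, a contradiction. The assumption follows from univalence, and it also holds in the standard set model of $\s{MLTT}$. With Theorem~\ref{thm:main}, we obtain:

\begin{theorem}\label{thm:liar}
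The GADT $\s{Liar}$ can be consistently added to type theory. But its constructors and ordinary eliminator refute univalence, have no interpretation in the standard set model, and are not definable in $\s{MLTT}$.
\end{theorem}

The same argument shows why nesting and contravariance must be kept apart. Replace $\s{base}$ with a constructor of type $\forall\beta.\,(\beta\to0)\to\s{Liar}(\beta)$. The proof that $\s{Liar}(1)$ is empty goes through as before. That proof is then an argument for the new constructor, so we reach a contradiction with no axioms. Thus simply lifting the ban on nesting from the grammar of~\cite{jg22} is inconsistent. Admissibility rejects this declaration, since (A3) makes the position mixed and (A2) then fails for $\s{step}$. Nor can (A1) be dropped. A constructor $\forall\beta.\,\s{Box}$ with large elimination makes $\U_0$ a retract of a small type, which yields Girard's paradox~\cite{coq86,hur95}.

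Finally, one might hope to add only ordinary eliminators and to derive deep induction from them. This is impossible even for bushes.

\begin{theorem}
There is a set model of $\s{MLTT}$ with $\s{Bush}$, its constructors, and its ordinary eliminator, in which deep induction fails for every lifting that sends constantly true predicates to true predicates.
\end{theorem}
\begin{proof}
For a set $X$, consider possibly infinite trees of the following sorts. A tree of sort $0$ is an element of $X$. A tree of sort $k+1$ is either $\s{nil}$ or $\s{cons}(a,b)$, with $a$ of sort $k$ and $b$ of sort $k+2$. Let $B_k(X)$ contain the trees of sort $k$ in which no infinite branch eventually always goes right.

Cutting a tree of sort $2$ at its topmost subtrees of sort $1$ gives a bijection $B_2(X)\cong B_1(B_1(X))$. The condition on branches is preserved in both directions, because each infinite branch eventually stays within one piece.

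Interpret $\s{Bush}\,X$ as $B_1(X)$, $\s{bnil}$ as $\s{nil}$, and $\s{bcons}$ as $\s{cons}$ composed with this bijection. Each element is built by exactly one constructor, in exactly one way. Its rightmost branch is finite, and passing from $\s{bcons}\,a\,bb$ to $bb$ shortens that branch. Recursion on its length defines the ordinary eliminator and validates its computation rule.

Let $P\,X\,Q\,x$ say that $x$ is a finite tree whose leaves in $X$ all satisfy $Q$. This satisfies the premises of deep induction, since grafting finite trees onto a finite tree gives a finite tree. The rule would therefore make every element of $B_1(X)$ finite. But for $a\in X$, the infinite tree $x=\s{cons}(a,\s{cons}(x,\s{nil}))$ belongs to $B_1(X)$.
\end{proof}

\section{Case Study: Evaluating Expressions with Join}\label{sec:case}

An evaluator for the truly nested GADT~\eqref{eq:exp} should evaluate $\s{join}\,e$ twice: once to obtain an expression, and again to obtain its value. The second call is on data stored \emph{inside} $e$, for which the ordinary eliminator gives no induction hypothesis. In $\TT_D$ we can proceed as follows.

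First apply $\s{ind}$ with $P\,A\,x=\s{Nat}$, using $\s{tcase}$ to turn the default value $\s{tt}$ into zero. This defines a size $|x|$ for every $A:\U_0$ and $x:A$, such that
\[|c(\ol B,\ol x)|\equiv1+|x_1|+\cdots+|x_p|\]
for the constructors of $\s{Exp}$ and $\times$. Then define
\[\s{eval}:\Pi A.\ \Pi e{:}\s{Exp}(A).\ \Sigma a{:}A.\ |a|<|e|\]
by strong induction on $|e|$, for all $A$ at once, and case analysis on $e$.

For $\s{const}\,a$, return $a$. For $\s{pair}\,e_1\,e_2$, return the pair of the two values, whose size is less than $1+|e_1|+|e_2|$. For $\s{join}\,e$, the first recursive call gives $e':\s{Exp}(A)$ with $|e'|<|e|$. This justifies a second call, which gives $a:A$ with $|a|<|e'|<|\s{join}\,e|$. By Theorem~\ref{thm:main}, the evaluator can be run during type checking, on open terms as well as closed ones.

\section{Conclusion}

Truly nested types and admissible GADTs can be primitives of a predicative dependent type theory, with induction rules that compute, at no cost to normalization or canonicity. Univalence separates the two classes: all truly nested types are compatible with it, while some truly nested GADTs are not.

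Our proofs have not been mechanized. They do not treat $\eta$-conversion, families indexed by values, or existential type variables, which make a GADT large. For GADTs that are not nested types, we have justified induction over all stored data, but have not proposed a particular lifting of custom predicates.

\end{document}
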